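\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathscr{O}}
\newcommand{\pp}{\mathscr{P}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Kb}{\mathbf{K}}
\newcommand{\Jb}{\mathbf{J}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Zb}{\mathbf{Z}^J}
\newcommand{\Wh}{\mathscr{W}_\psi}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
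\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}

\title{A SHORT PROOF OF THE WHITTAKER-NEWFORM THEOREM FOR $GSp(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove T. Okazaki's newform theorem for generic representations of $GSp(4)$ with arbitrary central character, and correct a sign in its statement.
The newform is obtained from the Chinese remainder theorem and an average over a compact unipotent group.
No $\theta$-lift is constructed, and the $PGSp(4)$-case is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$, with integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue field of order $q$.
A newform of a generic representation is a vector whose level and zeta integrals recover the $\ep$- and $L$-factors of the Langlands parameter.
For $GL(d)$ such vectors go back to H. Jacquet, I. I. Piatetski-Shapiro and J. A. Shalika \cite{J-PS-S} (see also \cite{J}, \cite{Ma}), and for $PGSp(4)$ to the monograph of B. Roberts and R. Schmidt \cite{R-S}.
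Building on that monograph, T. Okazaki \cite{O} treated all central characters.
His proof divides the representations into two families, analyzes Hecke operators for one and a $\theta$-lift from $GSO(2,2)$ for the other, and identifies the $\ep$-factor through a second $\theta$-lift to $GL(4)$.
For $SO(2n+1)$, which covers $PGSp(4)$, Y. Cheng \cite{Ch2}, \cite{Ch3} has proved uniqueness and reduced existence to the supercuspidal case.
In this paper we prove Okazaki's theorem by one argument for all types of representations.

Let $\G=GSp(4,F)$ be defined by the antidiagonal matrix with entries $-1,-1,1,1$ from top to bottom, and let $\psi$ be a character of $F$ of conductor $\oo$.
Put
\[
u(x,y,z)=\begin{bmatrix}1&-x&y&z\\&1&&y\\&&1&x\\&&&1\end{bmatrix},\qquad
j_k=\begin{bmatrix}&&1&\\&&&-1\\ \varpi^k&&&\\&-\varpi^k&&\end{bmatrix},
\]
and $a(t)=\diag(t,t,1,1)$.
The upper unipotent subgroup $\Nb$ carries the character $v\mapsto\psi(v_{23}+v_{34})$, again written $\psi$.
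Let $\pi$ be a generic, irreducible, admissible representation of $\G$, realized on its Whittaker model $V=\Wh(\pi)$.
Let $\omega$ be its central character and $\e$ the conductor exponent of $\omega$.
For $m\ge2\e$ and $l=m-\e$, the quasi-paramodular group $\Kb(m;\e)$ consists of the elements of $\G$ with unit determinant lying in
\[
\begin{bmatrix}\oo&\oo&\oo&\pp^{-l}\\ \pp^l&\oo&\oo&\oo\\ \pp^l&\oo&\oo&\oo\\ \pp^m&\pp^l&\pp^l&\oo\end{bmatrix}.
\]
We call $W\in V$ {\bf equivariant} under a group if $\pi(k)W=\omega(k_{44})W$ for all its elements $k$; for $\e=0$ this is to mean $\pi(k)W=W$.
Let $V(m)$ be the space of $\Kb(m;\e)$-equivariant vectors.
It is the space of $\Kb_1(m;\e)$-invariant vectors of \cite{O}.
Let $m_\pi$ be the least $m$ with $V(m)\neq\{0\}$.

\begin{mthm}
Let $\phi_\pi$ be the $L$-parameter of $\pi$, and $\ep(s,\phi_\pi,\psi)=\ep_\pi q^{-n_\pi(s-\frac12)}$.
Then $m_\pi=n_\pi$ and $\dim V(m_\pi)=1$.
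Exactly one $W\in V(m_\pi)$ satisfies
\begin{align}
\int_{F^\times}W(a(t))|t|^{s-\frac32}d^\times t&=L(s,\phi_\pi),\label{main1}\\
\int_{F^\times}W(a(t)j_{n_\pi})\,\omega(t)^{-1}|t|^{s-\frac32}d^\times t&=\omega(-1)\,q^{\e}\ep_\pi L(s,\phi_\pi^\vee).\label{main2}
\end{align}
\end{mthm}

The factor $\omega(-1)$ is absent from the statement in \cite{O}.
With the Whittaker character above, which is the one used there, it is necessary, as the example in sect.~\ref{sec:gamma} shows.
It disappears if one uses the character $\psi(v_{12}+v_{23})$ instead: replace $W(g)$ by $W(\diag(1,-1,-1,1)g)$.

The proof runs as follows.
\begin{enumerate}[i)]
\item We collect the diagonal values of $W$ in a symmetric series $P_W(X,Y)$.
This series determines $W\in V(m)$, because $\pi$ has a Kirillov model (sect.~\ref{sec:P3}).
\item After division by the $L$-factors, $P_W$ is a polynomial of degree at most $m-n_\pi$ in each variable (sect.~\ref{sec:QP}).
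This follows from Novodvorsky's functional equation and two identities on $GL(2)$ (sect.~\ref{sec:GL2}).
It gives the upper bounds for $\dim V(m)$.
\item At high level, $P_W$ can be any symmetric polynomial.
Since $L(s,\phi_\pi)$ and $L(1-s,\phi_\pi^\vee)$ have no common pole, we can choose it so that the projection of $W$ to level $n_\pi$ is nonzero (sect.~\ref{sec:con}).
\item Writing out Shahidi's local coefficient for $GSpin(7)$ in coordinates identifies Novodvorsky's $\gamma$-factor with that of $\phi_\pi$ (sect.~\ref{sec:gamma}).
\end{enumerate}
Besides general facts on $p$-adic groups and Shahidi's local factors, we quote the results (A)--(C) of sect.~\ref{sec:zeta}.
None of them concerns newforms, and no result of \cite{O} is used.

Several ideas are borrowed.
Encoding a vector by a symmetric polynomial is the method of \cite{J-PS-S}; P.-Y. Tsai \cite{Ts} and Cheng \cite{Ch1} carried it to $SO(2n+1)$, and for $\e=0$ Proposition \ref{prop:fe} is a form of their functional equation.
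The use of $P_3$ follows \cite{R-S}, and the vectors $W^c$, $W^-$ below come from \cite{O}.
In sect.~\ref{sec:P3}, the open cell argument is that of C. Bushnell and G. Henniart \cite{B-H} (cf. \cite{Ma2}), and the module used afterwards is essentially the Bessel module of \cite{R-W}.
Comparisons of Rankin-Selberg and Shahidi factors go back to D. Soudry \cite{So}, and an integral formula for the local coefficient of $GSpin$ appears in \cite{A-S}.

\medskip
{\bf Notation}
We write $n=n_\pi$ and $\phi=\phi_\pi$.
The symbol $\doteq$ means equality up to a nonzero constant.
The measures $dx$ and $d^\times t$ give volume $1$ to $\oo$ and $\oo^\times$.
Let $\mu$ be the similitude factor and $G_2=GL(2,F)$.
Put $n(x)=\smat{1}{x}{0}{1}$, $\bar n(x)=\smat{1}{0}{x}{1}$, and $g'=\diag(\det g,g,1)\in\G$ for $g\in G_2$.
Let $\Gamma_0(\pp^\e)\subset G_2(\oo)$ be defined by $g_{21}\in\pp^\e$.
The $u(x,y,z)$ form a group $\Ub$ with center $\Zb=\{u(0,0,z)\}$, and $\Qb=F^\times G_2'\Ub$ is the Klingen parabolic subgroup.
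Their transposes are $\bar\Ub$ and $\bar\Qb$.
Finally,
\[
\eta=\diag(\varpi^{-1},1,1,\varpi),\qquad
w_k=\begin{bmatrix}&&&-\varpi^{-k}\\&1&&\\&&1&\\ \varpi^k&&&\end{bmatrix}=\eta^kw_0 .
\]

\section{Whittaker functions on $GL(2)$}\label{sec:GL2}
In this section $f$ is a function on $G_2$, right invariant under an open subgroup, with $f(n(x)g)=\psi(x)f(g)$.
We assume that $f(g)=0$ when the bottom row of $g$ lies outside some bounded set.
Define the formal series
\[
C_f(X,Y)=\sum_{i,j\in\Z}q^{i+j}X^iY^j\int_Ff\Big(\mat{\varpi^i}{0}{x}{\varpi^j}\Big)dx .
\]
Its exponents of $Y$ are bounded below.
Let $\Rc=\C[[X,Y]][(XY)^{-1}]$, and let
\[
\sigma_{a,b}=\frac{X^{a+1}Y^b-X^bY^{a+1}}{X-Y}\qquad(a\ge b).
\]
A symmetric $P\in\Rc$ has a unique expansion in the $\sigma_{a,b}$.
The coefficient of $\sigma_{a,b}$ is that of $X^{a+1}Y^b$ in $(X-Y)P$.
If $f$ is right $G_2(\oo)$-invariant, then $f(\diag(\varpi^a,\varpi^b))=0$ for $a<b$, so $f$ is determined by
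\[
P_f=\sum_{a\ge b}q^af(\diag(\varpi^a,\varpi^b))\,\sigma_{a,b}\in\Rc .
\]

\begin{lem}\label{lem:sph}
If $f$ is right $G_2(\oo)$-invariant, then $C_f=(1-q^{-1}X^{-1}Y)P_f$.
\end{lem}
\begin{proof}
The matrix $\smat{\varpi^i}{0}{x}{\varpi^j}$ lies in $\diag(\varpi^i,\varpi^j)G_2(\oo)$ if $x\in\pp^j$, and in $n(\varpi^i/x)\diag(\varpi^{i+j-b},\varpi^b)G_2(\oo)$ if $x$ has order $b<j$.
The integral of $\psi(\varpi^i/x)$ over $\varpi^b\oo^\times$ is $q^{-b}(1-q^{-1})$ for $i\ge b$, is $-q^{-b-1}$ for $i=b-1$, and is zero otherwise.
Hence $q^af(\diag(\varpi^a,\varpi^b))$ occurs in $C_f$ with the factor
\[
X^aY^b+(1-q^{-1})(\sigma_{a,b}-X^aY^b)-q^{-1}X^{b-1}Y^{a+1}=(1-q^{-1}X^{-1}Y)\sigma_{a,b}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ram}
Let $\e>0$ and $\omega(\varpi)=1$.
Suppose that $f(gh)=\omega(h_{22})^{-1}f(g)$ for $h\in\Gamma_0(\pp^\e)$.
Put $\tilde f(g)=\omega(\det g)f(g\smat{0}{-1}{\varpi^\e}{0})$.
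Then $C_f(X,Y)\doteq Y^\e C_{\tilde f}(Y,X)$.
In particular $C_f\in\Rc$.
\end{lem}
\begin{proof}
Fix $i,j$, and consider matrices $g$ of determinant $\Delta=\varpi^{i+j+\e}$, with rows $g_1,g_2$.
On these, $f$ has compact support modulo $n(F)$, and $Rf(g_1)=\int f(\bar n(x)g)dx$ depends only on $g_1$.
For a Schwartz function $\Phi$ on $F^2$ put
\[
\hat\Phi(a,b)=|\Delta|^{-1}\iint\Phi(x,y)\psi((ay-bx)/\Delta)\,dx\,dy .
\]
Fourier inversion in the basis $g_1,g_2$ gives
$\int\Phi(g_1+xg_2)\psi(x)dx=\int\hat\Phi(g_1+xg_2)\psi(x)dx$.
Multiplying by $f(g)$ and integrating modulo $n(F)$, we get $\int_{F^2}Rf\cdot\Phi=\int_{F^2}Rf\cdot\hat\Phi$.

Take $\Phi(a,b)=\omega(a)^{-1}$ on $\varpi^j\oo^\times\times\pp^j$, and zero elsewhere.
Let $\mathfrak g=\int_{\oo^\times}\omega(t)^{-1}\psi(\varpi^{-\e}t)dt\ne0$.
Then $\hat\Phi(a,b)=q^{i+\e-j}\mathfrak g\,\omega(-b)$ on $\pp^{i+\e}\times\varpi^i\oo^\times$, and zero elsewhere.
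By the hypothesis on $f$, the two integrands are constant on these two sets.
Therefore $q^{-j}Rf(\varpi^j,0)=\mathfrak g\,q^{-i}Rf(0,-\varpi^i)$, that is,
\[
\int_Ff\Big(\mat{\varpi^j}{0}{x}{\varpi^{i+\e}}\Big)dx=\mathfrak g\int_F\tilde f\Big(\mat{\varpi^i}{0}{x}{\varpi^j}\Big)dx.\qedhere
\]
\end{proof}

\section{Zeta integrals}\label{sec:zeta}
For $W\in V$ and $g\in G_2$ we have
\begin{equation}\label{basic}
W(g'u(x,y,z))=\psi(g_{21}y+g_{22}x)W(g').
\end{equation}
So $g\mapsto W(g')$ satisfies the assumptions of sect.~\ref{sec:GL2}.
We write $C_W$ and $P_W$ for its series.
Novodvorsky's zeta integral is
\[
Z(s,W)=\int_{F^\times}\int_FW(a(t)\bar n(x)')|t|^{s-\frac32}dx\,d^\times t .
\]
We identify $\pi^\vee$ with $\pi\otimes(\omega^{-1}\circ\mu)$ (\cite[Proposition 2.3]{T}), and quote the following.
\begin{enumerate}[(A)]
\item (\cite[Main Theorem]{G-T}.)
The similitude character of $\phi$ is $\omega$, and $\pi\mapsto\phi_\pi$ respects twists.
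Shahidi's factor $\gamma(s,\pi\times\mathbf 1,\psi)$ equals $\gamma(s,\phi,\psi)$.
Since $\pi$ is generic, $L(s,\mathrm{Ad}\circ\phi)$ is holomorphic at $s=1$.
\item (\cite{N}, \cite{T}; see \cite[sect.~4.3]{L} for this formulation.)
The integrals $Z(s,W)$ converge for $\Re(s)\gg0$ and span $L(s,\phi)\C[q^{\pm s}]$.
\item (Uniqueness of split Bessel functionals, \cite[Theorem 6.3.2]{R-S2}.)
For each character $\chi$ of $F^\times$, the functionals $\beta$ on $V$ with
$\beta\circ\pi(u(x,0,z)\bar n(y)'a(t))=\psi(x)\chi(t)\beta$ form a space of dimension at most one.
\end{enumerate}

Put $W^*(g)=\omega(\mu(g))^{-1}W(gj_0)\in\Wh(\pi^\vee)$.
Both $W\mapsto Z(s,W)$ and $W\mapsto Z(1-s,W^*)$ are as in (C), with $\chi=|\cdot|^{\frac12-s}$.
This gives Novodvorsky's functional equation
\[
Z(1-s,W^*)=\Gamma(s,\pi)Z(s,W).
\]

\begin{thm}\label{thm:gamma}
$\Gamma(s,\pi)=\omega(-1)\gamma(s,\phi,\psi)$.
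\end{thm}
The proof is in sect.~\ref{sec:gamma}, and does not depend on sects.~\ref{sec:P3}--\ref{sec:con}.

From now on $X=q^{\frac12-s}$, $L(X)=L(s,\phi)$ and $L^\vee(X)=L(s,\phi^\vee)$.
Thus $\gamma(s,\phi,\psi)=\ep_\pi X^nL^\vee(X^{-1})/L(X)$.
The {\bf conjugate} of $W$ at level $k$ is
\[
W^c(g)=\omega(\mu(g))^{-1}W(gj_k).
\]
As $j_k=j_0a(\varpi^k)$, we have
\begin{equation}\label{fe}
Z(1-s,W^c)=X^{-k}\Gamma(s,\pi)Z(s,W).
\end{equation}
A vector $W\in V(m)$ is fixed by $u(0,\oo,0)$ and $\bar n(\oo)'$.
Its conjugate at level $m$ is fixed by $u(0,\pp^{-\e},0)$ and $\bar n(\pp^\e)'$.
By \eqref{basic}, therefore,
\begin{equation}\label{simp}
\begin{split}
Z(s,W)&=\int_{F^\times} W(a(t))|t|^{s-\frac32}d^\times t,\\
Z(s,W^c)&=q^{-\e}\int_{F^\times} W^c(a(t))|t|^{s-\frac32}d^\times t .
\end{split}
\end{equation}
Both are power series in $X$, since $n(\oo)'$ fixes $W$ and $W^c$.

\begin{lem}\label{lem:gal}
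\begin{enumerate}[i)]
\item $L(X)$ and $L^\vee(X^{-1})$ have no common pole.
\item $n\ge2\e$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Suppose that $s_0$ is a pole of $L(s,\phi)$ and of $L(1-s,\phi^\vee)$.
Then $\phi$ and $\phi^\vee=\phi\otimes\omega^{-1}$ contain nonzero vectors, killed by the monodromy, on which the Weil group acts by $|\cdot|^{-s_0}$ and $|\cdot|^{s_0-1}$.
Their product in $\mathrm{Sym}^2\phi\otimes\omega^{-1}=\mathrm{Ad}\circ\phi$ is nonzero and produces a pole at $s=1$.
This contradicts (A).

ii) Let $\e>0$.
For $0\le v\le\e-1$, the similitude character is nontrivial on the upper ramification group $I^v$.
So $\phi^{I^v}$ is isotropic, and has codimension at least $2$.
Hence $n\ge\mathrm{codim}\,\phi^{I^0}+\int_0^\infty\mathrm{codim}\,\phi^{I^v}dv\ge2\e$.
\end{proof}

\section{Representations of $P_3$}\label{sec:P3}
Taking the lower right $3\times3$ block identifies $G_2'\Ub/\Zb$ with the mirabolic subgroup $P_3$ of $GL(3,F)$.
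Let $\psi_0$ be the degenerate character $v\mapsto\psi(v_{34})$ of $\Nb$.
Subscripts denote (twisted) coinvariants, which are exact functors.
We recall two facts from \cite[sect.~5]{B-Z}.
A smooth $P_3$-module $E$ is zero if $E_{\Nb,\psi}$, $E_{\Nb,\psi_0}$ and $E_{\Ub}$ are zero.
Every nonzero submodule of $\mathrm{Ind}^{P_3}_{\Nb/\Zb}\psi$ contains the compact induction.

\begin{thm}\label{thm:kir}
If $W\in V$ vanishes on $\Qb$, then its image in $V_{\Zb}$ is zero.
\end{thm}
\begin{proof}
Let $V_0$ be the $\Qb$-module of all such $W$.
We check the three conditions for $E=(V_0)_{\Zb}$.
Evaluation at $1$ is injective on $V_{\Nb,\psi}$ and kills $V_0$, so $(V_0)_{\Nb,\psi}=0$.

Next we show $(V_0)_{\Ub}=0$.
Integration over $\Nb\backslash\G$ gives a surjection $\mathrm{ind}_\Nb^\G\psi^{-1}\to V^\vee$.
Filter the source by the four cells $\Nb w\bar\Qb$.
For each cell other than the open one $\Qb\bar\Ub$, the group $w\bar\Ub w^{-1}$ contains a simple root subgroup, on which $\psi$ is nontrivial.
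These cells contribute nothing to the $\bar\Ub$-coinvariants.
Hence each class in $(V^\vee)_{\bar\Ub}$ comes from a function $\xi$ supported in $\Qb\bar\Ub_1$, for some compact $\bar\Ub_1\subset\bar\Ub$.
Let $W\in V_0$.
For large $k$, the function $\pi(\eta^{-k})W$ vanishes on $\Qb$ and is fixed by $\bar\Ub_1$, so $\langle\pi(\eta^{-k})W,\xi\rangle=0$.
For large $k$ this number is also the value of Casselman's nondegenerate pairing $V_\Ub\times(V^\vee)_{\bar\Ub}\to\C$ (\cite[sect.~4.2]{C}).
The class of $W$ lies in a finite-dimensional space on which $\eta$ acts invertibly, so that pairing vanishes for $k=0$ too.
Thus the class of $W$ is zero.

Finally, consider $B=V_{\Ub,\psi}$ and $B_0=(V_0)_{\Ub,\psi}$ as modules over the mirabolic group $\{a(t)n(b)'\}$ of $G_2$.
The module $B$ contains the irreducible Kirillov module $C_c^\infty(F^\times)$, with quotient $V_{\Nb,\psi_0}$.
This quotient is finite-dimensional, because the Siegel Jacquet module of $\pi$ has finite length.
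Since $(V_0)_{\Nb,\psi}=0$, we have $B_0\cap C_c^\infty(F^\times)=0$ and $B_0=(V_0)_{\Nb,\psi_0}$.

Suppose $B_0\neq0$, and let $\chi$ be an eigencharacter of $a(F^\times)$ on $B_0$.
The part of $B$ where $a(\oo^\times)$ acts by $\chi$ is finitely generated over the principal ideal domain $\C[a(\varpi)^{\pm1}]$.
It has rank one, and has torsion at $\chi(\varpi)$.
So $B$ carries two independent functionals $\ell$ with $\ell\circ a(t)=\chi(t)\ell$.
Put
\[
\beta_\ell(W)=\int_F\ell(\pi(\bar n(y)')W)\,dy .
\]
As in \eqref{basic}, the integrand has compact support, and $\beta_\ell$ is a functional as in (C) for $\chi|\cdot|^{-1}$.
For large $k$, its value on the average of $W$ over $u(0,\pp^{-k},0)$ is $q^{-k}\ell(W)$.
So $\ell\mapsto\beta_\ell$ is injective, contradicting (C).
\end{proof}

\section{Quasi-paramodular forms}\label{sec:QP}
Twisting $\pi$ by $|\mu|^{s_0}$ shifts $s$ in \eqref{main1} and \eqref{main2}, and multiplies both sides of \eqref{main2} by $q^{-ns_0}$.
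So in this and the next section we assume $\omega(\varpi)=1$.
In particular $\omega=1$ if $\e=0$.

For $h_1,h_2\in G_2$ of equal determinant, let $[h_1,h_2]\in\G$ have $h_1$ in its four corners and $h_2$ in its middle block.
For $k\in\Z$, put
\[
\Jb_k=\Big\{[h_1,h_2]\ \Big|\ h_1\in\mat{\oo}{\pp^{\e-k}}{\pp^k}{\oo},\ h_2\in G_2(\oo)\Big\}.
\]
Let $E_k(\pi)$ be the space of $\Jb_k$-equivariant vectors, so that $V(m)\subset E_m(\pi)$.

Let $W$ be fixed by $G_2(\oo)'$.
From the definition,
\begin{equation}\label{eta}
P_{\pi(\eta)W}=qXY\,P_W .
\end{equation}
By \eqref{basic}, $P_W$ is a power series if $u(\oo,0,0)$ fixes $W$.
We put
\[
p_W=\frac{P_W}{L(X)L(Y)},\qquad \Xi_W=\frac{p_W}{D},\qquad
D=\begin{cases}1-q^{-1}XY&\text{if $\e=0$,}\\ 1&\text{if $\e>0$.}\end{cases}
\]

\begin{prop}\label{prop:inj}
Let $W\in E_k(\pi)$; if $\e=0$, it is enough that $W$ be fixed by $\Jb_k\cap\Jb_{k+1}$.
If $P_W=0$, then $W=0$.
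\end{prop}
\begin{proof}
By the Iwasawa decomposition, $W$ vanishes on $\Qb$.
By Theorem \ref{thm:kir}, the average $W_r$ of $W$ over $u(0,0,\pp^{-r})$ is zero for large $r$.

Let $\e>0$ and $x\notin\pp^{\e-k}$.
Choose $c\in\pp^k$ such that $t=1+xc$ is a unit with $\omega(t)\ne1$.
Since $\smat{t}{0}{c}{1}n(x)=n(x)\smat{1}{0}{c}{t}$, an element $h\in\Jb_k$ with $h_{44}=1$ multiplies $\pi(u(0,0,x))W$ by $\omega(t)$.
So the projector onto $E_k(\pi)$ kills this vector.
It therefore sends $W_r$ to a positive multiple of $W$, and $W=0$.

Let $\e=0$.
Then $W$ is fixed by an Iwahori subgroup $I$ of $[SL(2,F),1]$.
The Hecke operator of $I\eta^{-r}I$ sends $W$ to a multiple of $\pi(\eta^{-r})W_{k+2r}=0$.
This operator is invertible \cite{I-M}, so $W=0$.
\end{proof}

For $W\in E_k(\pi)$ put
\[
W^-(g)=\omega(\mu(g))^{-1}W(gw_{k-\e}).
\]
Conjugation by $w_{k-\e}$ carries $\Jb_{k-\e}$ to $\Jb_k$ and exchanges the diagonal entries of $h_1$.
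Hence $W^-\in E_{k-\e}(\pi^\vee)$.
If $\e=0$, then $W^-=W$.

\begin{prop}\label{prop:fe}
For $W\in E_k(\pi)$, the series $\Xi_W$ is a Laurent polynomial, and
\[
\Xi_{W^-}(X,Y)\doteq(XY)^{k-n}\,\Xi_W(X^{-1},Y^{-1}).
\]
Equality holds if $\e=0$.
\end{prop}
\begin{proof}
Let $W^c$ be the conjugate at level $k$.
If $\e=0$, then $j_k$ normalizes $\Jb_k$, so $W^c\in E_k(\pi)$ and Lemma \ref{lem:sph} applies to $W^c$.
If $\e>0$, we use the identities
\begin{gather*}
j_k^{-1}\mat{a}{b}{c}{d}'j_k=\Big[\mat{d}{-c\varpi^{-k}}{-b\varpi^k}{a},\mat{1}{0}{0}{ad-bc}\Big],\\
j_{k-\e}\,w_{k-\e}=\varpi^{-\e}\mat{0}{-1}{\varpi^\e}{0}'j_k .
\end{gather*}
By the first, Lemma \ref{lem:ram} applies to $f(g)=W^c(g')$.
By the second, $\tilde f(g)=W^{-c}(g')$, where $W^{-c}$ is the conjugate of $W^-$ at level $k-\e$.
In both cases $C_{W^c}\in\Rc$.

Let $t_i=\diag(1,\varpi^i)'$.
Then $C_W=\sum_iq^iY^iZ(s,\pi(t_i)W)$, and $t_i$ commutes with $j_k$.
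So \eqref{fe}, Theorem \ref{thm:gamma} and Lemma \ref{lem:sph} give
\[
\frac{C_{W^c}(X^{-1},Y)}{L^\vee(X^{-1})}\doteq X^{n-k}(1-q^{-1}X^{-1}Y)L(Y)\,p_W(X,Y).
\]
By (B), this is an identity of Laurent series in $Y$ with coefficients in $\C[X^{\pm1}]$.
On the left the exponents of $X$ are bounded above, and $(1-q^{-1}X^{-1}Y)L(Y)$ is a unit of $\C[X^{-1}][[Y]]$.
Hence the exponents of $X$ in $p_W$ are bounded above.
Being a symmetric element of $\Rc$, $p_W$ is a Laurent polynomial, and
\begin{equation}\label{half}
C_{W^c}(X,Y)\doteq(1-q^{-1}XY)L^\vee(X)L(Y)\,X^{k-n}p_W(X^{-1},Y).
\end{equation}

Let $\e>0$.
We insert \eqref{half} for $W$ and for $W^-$ into Lemma \ref{lem:ram}.
Since $\phi^\vee$ also has conductor $n$, we get
\begin{equation}\label{swap}
X^{k-n}\,\Xi_W(X^{-1},Y)\doteq Y^{k-n}\,\Xi_{W^-}(Y^{-1},X).
\end{equation}
Let $\e=0$.
By Lemma \ref{lem:sph}, \eqref{half} reads
$(1-q^{-1}X^{-1}Y)p_{W^c}\doteq D\,X^{k-n}p_W(X^{-1},Y)$.
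So $D$ divides $p_W$, and $\Xi_{W^c}\doteq X^{k-n}\Xi_W(X^{-1},Y)$.
The symmetry of $\Xi_{W^c}$ now gives \eqref{swap} with equality.
In both cases, replace $Y$ by $Y^{-1}$ in \eqref{swap}.
\end{proof}

\begin{Cor}\label{cor:upper}
If $m<n$, then $V(m)=\{0\}$.
The map $W\mapsto\Xi_W$ embeds $V(n)$ in $\C$.
\end{Cor}
\begin{proof}
For $W\in V(m)$, both $W$ and $W^-$ are fixed by $u(\oo,0,0)$.
So $\Xi_W$ and $\Xi_{W^-}$ are polynomials.
By Proposition \ref{prop:fe}, $\Xi_W$ has degree at most $m-n$ in each variable.
Now apply Proposition \ref{prop:inj}.
\end{proof}

The next lemma is needed only for $\e=0$.
Let $A_k$ denote the average over $\Jb_k$.

\begin{lem}\label{lem:av}
Let $\e=0$.
If $W$ is fixed by $\Jb_{k-1}\cap\Jb_k$, then $p_W$ is a Laurent polynomial, and
\[
(1+q^{-1})(1-XY)\,\Xi_{A_kW}=p_W(X,Y)-(XY)^{k-n+1}p_W(X^{-1},Y^{-1}).
\]
\end{lem}
\begin{proof}
Let $x$ run over $\oo/\pp$.
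The cosets of $\Jb_{k-1}\cap\Jb_k$ in $\Jb_k$ are represented by $w_k$ and the $u(0,0,x\varpi^{-k})$.
Those in $\Jb_{k-1}$ are represented by $1$ and the $u(0,0,x\varpi^{1-k})w_{k-1}$.
With $P'=P_{\pi(w_{k-1})W}$, \eqref{eta} gives
\[
(q+1)P_{A_kW}=qP_W+qXYP',\qquad (q+1)P_{A_{k-1}W}=P_W+qP'.
\]
Eliminating $P'$, we find $p_W=(1+q^{-1})(\Xi_{A_kW}-XY\,\Xi_{A_{k-1}W})$.
By Proposition \ref{prop:fe},
\[
(XY)^{k-n+1}p_W(X^{-1},Y^{-1})=(1+q^{-1})XY(\Xi_{A_kW}-\Xi_{A_{k-1}W}).
\]
Subtracting gives the assertion.
\end{proof}

\section{Construction of the newform}\label{sec:con}
Put $\Kb'(m)=\Kb(m;\e)$ if $\e>0$.
If $\e=0$, put $\Kb'(m)=\Kb(m;0)\cap\Kb(m+1;0)$; this is a stable Klingen subgroup in the sense of \cite{J-R-S}.
For $k\in\Kb'(m)$ we have $k_{11}k_{44}\equiv\mu(k)$ modulo $\pp$, so $k_{11}$ is a unit.
Clearing the first column, and then taking inverses, we obtain
\begin{equation}\label{iw}
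\Kb'(m)=(\Kb'(m)\cap\bar\Ub)(\Kb'(m)\cap\Qb)=(\Kb'(m)\cap\Qb)(\Kb'(m)\cap\bar\Ub).
\end{equation}

\begin{lem}\label{lem:high}
Let $P\in\C[X,Y]$ be symmetric.
For every large $M$ there is a $\Kb'(M)$-equivariant $W$ with $P_W=P$.
\end{lem}
\begin{proof}
Only $\sigma_{a,b}$ with $a\ge b\ge0$ occur in $P$.
So $P$ is the series of a $P_3(\oo)$-invariant function in $\mathrm{ind}^{P_3}_{\Nb/\Zb}\psi$.
This function is the restriction of some $W_0\in V$, by the fact recalled in sect.~\ref{sec:P3}.
For large $M$, the group $\Kb'(M)\cap\bar\Ub$ fixes $W_0$.
Project $W_0$ to the $(\Kb'(M)\cap\Qb)$-equivariant vectors.
This does not change its restriction to $\Qb$, and the result is $\Kb'(M)$-equivariant by \eqref{iw}.
\end{proof}

\begin{thm}\label{thm:exist}
$V(n)\ne\{0\}$.
\end{thm}
\begin{proof}
Note that $V(n)$ is defined, by Lemma \ref{lem:gal} ii).

{\bf Step 1.}
Let $d$ be the degree of $1/L^\vee$.
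By Lemma \ref{lem:gal} i), the polynomials $1/L(X)$ and $X^{d+4}/L^\vee(X^{-1})$ are coprime.
Choose $r\in\C[X]$ congruent to $0$ modulo the first and to $1$ modulo the second.
Then
\[
\rho(X):=L(X)r(X)\in\C[X],\qquad
h(X):=L^\vee(X)r(X^{-1})\in L^\vee(X)+X^{-4}\C[X^{-1}].
\]

{\bf Step 2.}
Let $\delta=1$ if $\e=0$, and $\delta=0$ otherwise.
Fix a large $M\ge n+\deg\rho+4$.
We claim that some $W_1\in E_M(\pi)$ is fixed by $\Ub(\oo)$ and has
\[
\Xi_{W_1}\doteq r(X)r(Y)+\delta\,(XY)^{M-n}r(X^{-1})r(Y^{-1}).
\]
For $\e>0$, apply Lemma \ref{lem:high} to $\rho(X)\rho(Y)$.
For $\e=0$, take a $\Kb'(M-1)$-invariant $W_0$ with $P_{W_0}=(1-XY)\rho(X)\rho(Y)$, and put $W_1=A_MW_0$.
Lemma \ref{lem:av} gives the formula.
Moreover $\Ub(\oo)$ fixes $\pi(w_M)W_0$ and all $\pi(u(0,0,z))W_0$, so it fixes $W_1$.

Put $W_2=\pi^\vee(\eta^{n-M})W_1^-$, that is, $W_2(g)=\omega(\mu(g))^{-1}W_1(gw_{n-\e})$.
By Proposition \ref{prop:fe} and \eqref{eta},
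\[
P_{W_2}\doteq D\big(h(X)h(Y)+\delta\,(XY)^{n-M}\rho(X)\rho(Y)\big)=D\,L^\vee(X)L^\vee(Y)+D\,\Theta,
\]
where each monomial of $\Theta$ has an exponent $\le-4$.
Each monomial of $(X-Y)D\Theta$ then has an exponent $\le-2$.
So $D\Theta$ involves only $\sigma_{a,b}$ with $b\le-2$, whereas $DL^\vee(X)L^\vee(Y)$ involves only $b\ge0$.

{\bf Step 3.}
Let $W$ be the average of $W_1$ over $\Kb'(n)\cap\bar\Ub$.
Since $W_1$ is equivariant under $\Kb'(n)\cap\Qb$, the vector $W$ is $\Kb'(n)$-equivariant by \eqref{iw}.
The function $W^-(g)=\omega(\mu(g))^{-1}W(gw_{n-\e})$ is the average of $W_2$ over
\[
w_{n-\e}(\Kb'(n)\cap\bar\Ub)w_{n-\e}^{-1}=u(\pp^\delta,\pp^\delta,\pp^{2\e-n+\delta}).
\]
By \eqref{basic}, this average deletes the terms $\sigma_{a,b}$ with $b<-\delta$ and keeps the others.
Hence
\[
P_{W^-}\doteq D\,L^\vee(X)L^\vee(Y),
\]
and $W\neq0$.
This proves the theorem for $\e>0$.

{\bf Step 4.}
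Let $\e=0$.
Then $W^-$ is fixed by $\Jb_{n-1}\cap\Jb_n$, and $p_{W^-}\doteq1-q^{-1}XY$.
Lemma \ref{lem:av} with $k=n$ gives $P_{A_nW^-}=P_{W^-}$.
By Proposition \ref{prop:inj}, $A_nW^-=W^-$.
So $W$ is fixed by $w_n$ as well as by $\Kb'(n)$.
These generate $\Kb=\Kb(n;0)$.
Indeed, the group they generate contains $\Kb\cap\Qb$ and $\Kb\cap\bar\Ub=w_n(\Kb\cap\Ub)w_n^{-1}$, hence every $k\in\Kb$ with $k_{11}\in\oo^\times$.
Any $k\in\Kb$ acquires this property after left multiplication by a suitable element of $\Kb\cap\Ub$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary \ref{cor:upper} and Theorem \ref{thm:exist}, we have $m_\pi=n$, and $V(n)$ is spanned by a $W$ with
\[
P_W=D\,L(X)L(Y).
\]
Setting $Y=0$ gives \eqref{main1}, which also determines $W$ within $V(n)$.
By \eqref{simp}, $Z(s,W)=L(s,\phi)$.
By \eqref{fe} and Theorem \ref{thm:gamma}, $Z(s,W^c)=\omega(-1)\ep_\pi L(s,\phi^\vee)$.
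By \eqref{simp} again, this is \eqref{main2}.
\end{proof}

\section{Comparison of $\gamma$-factors}\label{sec:gamma}
It remains to prove Theorem \ref{thm:gamma}.
In this section $\omega(\varpi)$ is arbitrary.
We write $\sim$ for equality up to a factor $\kappa|a_0|^s\omega(b_0)$, where $\kappa\in\C^\times$ and $a_0,b_0\in F^\times$ do not depend on $\pi$.
We first show $\Gamma(s,\pi)\sim\gamma(s,\phi,\psi)$, and then read off the factor from an example.

\medskip
{\bf Step 1.}
Let $\iota=\diag(1,-1)$.
The matrices of trace zero that are self-adjoint for the symplectic form make up the five-dimensional space $\Sc$ of all
\[
S=\mat{y}{d\iota}{c\iota}{-\iota y\iota},\qquad c,d\in F,\quad y\in M_2(F),\quad \mathrm{tr}\,y=0 .
\]
Here $S^2$ is the scalar $\nu(S)=cd-\det y$, and $S\in\G$ if $\nu(S)\ne0$.
The coordinate $c=c(S)$ is invariant under conjugation by $\Nb$.
In its spin representation, $GSpin(7,F)$ is generated by the $8\times8$ matrices
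\[
\mathbf m(a,g)=\mat{ag}{0}{0}{g},\qquad \mathbf n(S)=\mat{1}{S}{0}{1},\qquad \mathbf w=\mat{0}{1}{-1}{0},
\]
with $a\in F^\times$, $g\in\G$ and $S\in\Sc$.
Let $I(s)$ be the space of smooth $V$-valued functions with $f(\mathbf m(a,g)\mathbf n(S)x)=|a|^{s+\frac52}\pi(g)f(x)$.
The intertwining operator and the Whittaker functional are
\[
Mf(x)=\int_\Sc f(\mathbf w^{-1}\mathbf n(S)x)dS,\qquad
\lambda(f)=\int_\Lc f(\mathbf w\mathbf n(S))(1)\,\psi(-c(S))dS .
\]
The first converges for $\Re(s)\gg0$.
In the second, $\Lc\subset\Sc$ is any lattice that is large in terms of an open subgroup fixing $f$ (\cite[sect.~2]{C-S}).
The same formula defines $\lambda(Mf)$, and the local coefficient is given by $\lambda(f)=C(s)\lambda(Mf)$.
By \cite[Theorem 3.5]{Sh}, $C(s)$ is the product of Shahidi's two $\gamma$-factors for this Levi subgroup (see \cite[sect.~4]{G-T}).
With (A), this says
\begin{equation}\label{sh}
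C(s)\sim\gamma(s,\phi^\vee,\psi)\,\gamma(2s,\omega^{-1},\psi).
\end{equation}
The relation $\sim$ absorbs the choice of measure, the choice between $\psi$ and $\psi^{-1}$, and the central element of the Levi subgroup by which $\mathbf w$ may differ from Shahidi's representative.

We have $\mathbf w^{-1}\mathbf n(S)\mathbf w=\mathbf n(-S^{-1})\,\mathbf m(\nu(S)^{-1},S)\,\mathbf w\,\mathbf n(-S^{-1})$, as in $SL(2)$.
The measure $|\nu(S)|^{-\frac52}dS$ is invariant under $S\mapsto S^{-1}$.
Hence
\[
Mf(\mathbf w\mathbf n(T))=\int_\Sc|\nu(S)|^{s-\frac52}\pi(S^{-1})f(\mathbf w\mathbf n(T-S))\,dS .
\]
Fix $W\in V$ with $W(1)=1$.
Take $f$ supported in the open cell, with $f(\mathbf w\mathbf n(T))=W$ for $T$ in a small lattice and zero for other $T$.
For $\Re(s)\gg0$ and all large $\Lc$, we obtain
\begin{equation}\label{kernel}
\int_\Lc|\nu(S)|^{s-\frac52}W(S^{-1})\psi(-c(S))\,dS=C(s)^{-1}.
\end{equation}
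Here and below we integrate first over the compact sets where $|\nu(S)|$ is constant, so that the integrals are Laurent series in $q^{-s}$.
The $V$-valued integrals over these sets are all fixed by one open subgroup of $\G$.
They thus lie in a finite-dimensional space, which justifies evaluating at $1$ term by term.

\medskip
{\bf Step 2.}
Choose $\varphi\in C_c^\infty(F^\times)$ such that $\int\varphi(c)dc=0$ and
$\zeta(s)=\int\varphi(c)\omega(c)^{-1}|c|^{2s-1}dc$ is not identically zero.
Then $\varphi(c)=\int\hat\varphi(x)\psi(-xc)dx$ with $\hat\varphi\in C_c^\infty(F^\times)$.
By homogeneity, replacing $\psi(-c(S))$ by $\psi(-xc(S))$ multiplies \eqref{kernel} by $\omega(x)|x|^{-2s}$.
We integrate against $\hat\varphi$, and use Tate's functional equation and \eqref{sh}.
For all large $\Lc$ this gives
\begin{equation}\label{cut}
\int_\Lc|\nu(S)|^{s-\frac52}W(S^{-1})\varphi(c(S))\,dS
=\frac{\gamma(2s,\omega^{-1},\psi)}{C(s)}\zeta(s)\sim\gamma(1-s,\phi,\psi)\zeta(s).
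\end{equation}

Take for $\Lc$ a box in the coordinates $c,d$ and the entries of $y$.
Since $c$ stays away from $0$, each coefficient of the Laurent series involves only bounded $d$.
So we may drop the bound on $d$.
An invertible $S$ with $c\neq0$ is uniquely of the form
\[
S=c\,v^{-1}a(t)j_0v,\qquad v=u(0,b_2,b_3)\,n(b_1)' .
\]
In these coordinates $\nu(S)=c^2t$ and $dS=|c|^4dc\,dt\,dv$, and the entries of $y$ are the $\pm cb_i$.
The left side of \eqref{cut} becomes the integral against $\varphi(c)\omega(c)^{-1}|c|^{2s-1}dc$ of
\begin{equation}\label{inner}
\int_{F^\times}\int W(a(t)j_0v)\psi(-b_1)\,\omega(t)^{-1}|t|^{s-\frac52}\,dv\,dt .
\end{equation}
Here $b_i$ runs over $\pp^{-k_i}$, where $k_i$ depends on $|c|$.
By the choice of the box we may assume $k_3\gg k_2\gg k_1\gg0$ on the support of $\varphi$.

Put $W_1=\iint\psi(-b_1)\pi(u(0,b_2,0)n(b_1)')W\,db_1db_2$.
Since $j_0u(0,0,z)=\bar n(-z)'j_0$, the integral \eqref{inner} equals
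\[
(1-q^{-1})Z(s,W_1^*)=(1-q^{-1})\Gamma(1-s,\pi)Z(1-s,W_1).
\]
In $Z(1-s,W_1)$, the integral over $b_2$ restricts $x$ to $\pp^{k_2}$ by \eqref{basic}.
The integral over $b_1$ then restricts $t$ to $1+\pp^{k_1}$.
So $Z(1-s,W_1)=(1-q^{-1})^{-1}$, and \eqref{inner} equals $\Gamma(1-s,\pi)$.
Cancelling $\zeta(s)$ in \eqref{cut}, we conclude that
\begin{equation}\label{almost}
\Gamma(s,\pi)=\kappa|a_0|^s\omega(b_0)\gamma(s,\phi,\psi)
\end{equation}
with $\kappa,a_0,b_0$ independent of $\pi$.

\medskip
{\bf Step 3.}
Let $\omega$ be any ramified character.
Let $\tau$ be the twist by $|\det|^{-1}$ of the principal series $\mathbf 1\times\mathbf 1$ of $G_2$, and let $W_\tau$ be its spherical Whittaker function with $W_\tau(1)=1$.
Let $\pi$ be induced from $\bar\Qb$, without normalization, by $zg'\mapsto\omega(z)\tau(g)$.
This is an irreducible principal series (type I in \cite[Table A.1]{R-S}) with $\phi=\mathbf 1\oplus\mathbf 1\oplus\omega\oplus\omega$.
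Thus $n=2\e$ and $\ep_\pi=\ep(\frac12,\omega,\psi)^2$.

Let $f$ be the $\Kb(2\e;\e)$-equivariant section with $f(1)=W_\tau$ supported on
$\bar\Qb\,\Kb(2\e;\e)=\bar\Qb\,u(\oo,\oo,\pp^{-\e})$.
Define $W\in V(2\e)$ by the Jacquet integral
\[
W(g)=\iiint f(u(x,y,z)g)(1)\,\psi(-x)\,dx\,dy\,dz ,
\]
taken over $u(\pp^{-k},\pp^{-k},\pp^{-2k})$ for large $k$.
Directly, $W(a(t))=q^\e|t|^2W_\tau(\diag(t,1))$.
So $Z(s,W)=q^\e L(s,\phi)$.

Next we compute $W(j_{2\e})$.
Put $\theta=\varpi^{2\e}$ and $\beta=z/y-x$.
The first row of $u(x,y,z)j_{2\e}$ is $(\theta y,-\theta z,1,x)$.
So this matrix lies in the support of $f$ exactly when
\[
|\theta y|\ge1,\qquad|z|\le|y|,\qquad|\beta|\le q^\e|\theta y| .
\]
In that case $\psi(-x)=\psi(\beta)$, and the Levi component is $y^{-1}g'$ with $g=\smat{-\theta y^2}{0}{\theta y\beta}{-1}$.
If $|\theta y\beta|\le1$, then $W_\tau(g)=0$, because $|\theta y^2|>1$.
Otherwise $W_\tau(g)=\psi(\alpha)W_\tau(\diag(\alpha,\theta y\beta))$ with $\alpha=-y/\beta$.
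Integrating over $z$, we get
\[
W(j_{2\e})=\iint\omega(-\alpha\beta)^{-1}\psi(\alpha+\beta)\,W_\tau(\diag(\alpha,\theta\alpha\beta^2))\,|\alpha\beta^2|\,d\alpha\,d\beta ,
\]
over a region defined by conditions on $|\alpha|$ and $|\beta|$ alone.
The two Gauss integrals vanish unless $|\alpha|=|\beta|=q^\e$, and this set lies in the region.
There each of them equals $q^{\e/2}\ep(\frac12,\omega,\psi)$, and the value of $W_\tau$ is $q^{-2\e}$.
Hence
\[
W(j_{2\e})=\omega(-1)q^{2\e}\ep_\pi=\omega(-1)q^\e\ep_\pi W(1).
\]

By \eqref{simp}, $Z(1-s,W^c)$ is therefore a power series in $q^s$ with constant term $\omega(-1)q^\e\ep_\pi$.
By \eqref{fe} and \eqref{almost}, it equals $\kappa|a_0|^s\omega(b_0)q^\e\ep_\pi L(1-s,\phi^\vee)$.
So $|a_0|=1$, and $\kappa\,\omega(b_0)=\omega(-1)$ for every ramified $\omega$.
Every character is a quotient of two ramified ones, so $b_0=-1$ and $\kappa=1$.
This proves Theorem \ref{thm:gamma}. \qed

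\end{document}
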